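\documentclass[pra,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{\left| #1 \right\rangle}
\newcommand{\bra}[1]{\left\langle #1 \right|}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\bk}{\boldsymbol{\kappa}}

\begin{document}

\title{Band edge sideband cooling in a zigzag optical lattice \\ and the recoil limit to collective cooling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how far the dipole interaction can lower the final phonon number in resolved sideband cooling. We treat two-level atoms in slightly unequal traps, driven by one weak laser, and keep the photon recoil to all orders in the Lamb-Dicke parameter $\eta$. A long one-dimensional lattice, buckled into a zigzag by about twice the zero-point spread of an atom, reaches $4.93\,\eta^{3/2}$ times the non-interacting phonon number as $\eta\to0$. Without the buckling, the same lattice keeps at least four times as many phonons as non-interacting atoms, because its dark modes recreate the phonons they absorb. We also show that no geometry can bring this ratio below $4\eta^2$, to leading order, and that arrays of small rings come within a logarithmic factor of that limit.
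\end{abstract}

\maketitle

\section{Introduction}

Laser cooling can bring tightly trapped atoms close to their motional ground state \cite{WI,Stenholm,Kaufman}. Such atoms can now be arranged in lattices whose spacing is below the wavelength $\lambda$ of the light they scatter, and they then radiate collectively \cite{Rui,Douglas}. The cooling light is also scattered collectively, so the usual single atom cooling limit need not apply.

In resolved sideband cooling, the trap frequency $\nu$ is much larger than the decay rate $\Gamma$, and the laser is tuned so that absorbing a photon removes a phonon. The rate of this resonant process scales as $1/\Gamma$, while off-resonant heating scales as $\Gamma/\nu^2$. Their balance leaves of order $\Gamma^2/\nu^2$ phonons per atom. Collective modes that are narrower than $\Gamma$ therefore offer a way to do better.

This possibility was studied for two ions by Vogt, Cirac and Zoller \cite{Vogt}. Palmer and Beige \cite{PB} found a reduction of about $30\%$ in a long one-dimensional lattice. Their expansion requires a spacing $a\ge\lambda/2$, since it fails when there are dark modes. Wang \emph{et al.} \cite{Wang} obtained up to $17\%$ for one target atom among spectators. The strongest results we know of are those of Rubies-Bigorda \emph{et al.} \cite{RB}. They showed that slightly unequal trap frequencies let every atom be cooled through the same subradiant resonance, and reported improved cooling for subwavelength arrays of up to a few tens of atoms. They handle dark modes by including the width $\sim\eta^2\Gamma$ caused by zero-point motion \cite{Guimond,Rusconi}, where $\eta$ is the Lamb-Dicke parameter. This width, however, is due to decays that leave a phonon behind \cite{Eltohfa,Nielsen}. Wherever it matters, absorption on the red sideband has to be distinguished from cooling.

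Here we make this distinction exactly, in the limit of weak driving and well resolved sidebands. Let $Q$ be the steady state phonon number, counted over all atoms and all three directions, relative to its non-interacting value. For small $\eta$ we find
\begin{equation}\label{summary}
\begin{array}{ll}
Q\simeq 4.93\,\eta^{3/2} & \text{for a long zigzag lattice with } a=0.2414\lambda,\\[2pt]
Q\ge 4.09-o(1) & \text{for the same lattice without the zigzag},\\[2pt]
Q\ge 4\eta^2\,[1+O(\eta^2)]\quad & \text{for every geometry},\\[2pt]
Q=O\big(\eta^2\ln(1/\eta)\big) & \text{for suitable arrays of rings}.
\end{array}
\end{equation}
Thus the gain in a long lattice can be an arbitrarily large factor, and the best possible power of $\eta$ is $2$. The zigzag also gives an unbounded gain within the approximations of Ref.~\cite{PB}, at any fixed $\nu/\Gamma$, once the trap frequencies are unequal.

Several ingredients are known. The unequal traps are taken from Ref.~\cite{RB}. The quartic band edge at $a=0.2414\lambda$ appears in studies of subradiance in finite chains \cite{Kornovan,ZM}, and the exponentially narrow modes of rings in Ref.~\cite{AG}. Doubling the period is an established way to let a guided mode radiate, both in gratings \cite{Overvig} and in atom arrays \cite{RB22}. What is new is the set of cooling laws (\ref{summary}).

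The paper is arranged as follows. Section \ref{model} defines the model and the limits taken. Section \ref{fourier} finds the collective modes of the zigzag lattice. Section \ref{steady} calculates the heating and cooling rates and bounds the phonon number from both sides. Section \ref{examples} applies these bounds and optimizes the parameters, and Section \ref{conc} concludes. The Appendix controls the states with more than one phonon.

\section{Theoretical model}\label{model}

In this section we reduce the master equation of the atoms to a rate equation for their motion. We set $\hbar=1$, and write $\re$ for the Hermitian part of an operator.

\subsection{The master equation}

We take $N$ two-level atoms with lowering operators $S_j$, transition wavenumber $k_0=2\pi/\lambda$, and dipole moments along $z$. Atom $j$ sits in a state-independent harmonic trap centered at $\mathbf X_j$, and its position is
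\begin{equation}
\mathbf x_j=\mathbf X_j+\frac{\eta}{k_0}\big(\mathbf B_j+\mathbf B_j^\dagger\big),
\end{equation}
where $B_{j\alpha}$ destroys a phonon along $\alpha=x,y,z$. The laser is a running wave with Rabi frequency $\Omega$ and red detuning $\Delta$. Its direction is $\bk=(1,1,1)/\sqrt3$, so that it cools all three motions. Before any expansion in $\eta$, the master equation of Refs.~\cite{PB,RB} is
\begin{align}
\dot\rho&=-\ii\big(H_\mathrm{cond}\rho-\rho H_\mathrm{cond}^\dagger\big)+\Gamma\int d\mu(\mathbf u)\,L_\mathbf{u}\rho L_\mathbf{u}^\dagger ,\label{master}\\
H_\mathrm{cond}&=\sum_{j,\alpha}\nu_{j\alpha}B_{j\alpha}^\dagger B_{j\alpha}+\Delta\sum_jS_j^\dagger S_j-\frac{\ii}{2}\,\mathcal C+V+V^\dagger ,
\end{align}
with
\begin{equation}
\mathcal C=\sum_{i,j}C(\mathbf x_i-\mathbf x_j)S_i^\dagger S_j,\qquad
V=\frac\Omega2\sum_j\ee^{\ii k_0\bk\cdot\mathbf x_j}S_j^\dagger,\qquad
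L_\mathbf{u}=\sum_j\ee^{-\ii k_0\mathbf u\cdot\mathbf x_j}S_j .
\end{equation}
Here $d\mu=\frac{3}{8\pi}(1-u_z^2)\,d^2u$ is the dipole pattern on the unit sphere. The coupling equals $\Gamma$ for $i=j$, and otherwise
\begin{equation}\label{C}
C(\mathbf r)=\frac{3\Gamma}{2}\,\ee^{\ii k_0r}\left[\frac{1-\hat r_z^2}{\ii k_0r}+\left(\frac1{(k_0r)^2}-\frac1{\ii(k_0r)^3}\right)(1-3\hat r_z^2)\right],\qquad
\re C(\mathbf r)=\Gamma\int d\mu\,\ee^{\ii k_0\mathbf u\cdot\mathbf r}.
\end{equation}
The divergence of $\im C$ at contact lies outside the validity of the model. We remove it with a fixed smooth radial cutoff that changes $\im C$ only for $r<r_c$, and keep the trap centers at least $2r_c$ apart. The cutoff does not appear in any leading order result.

\subsection{Weak driving}

Following Ref.~\cite{RB}, we let the $\nu_{j\alpha}$ differ from $\nu$ by small generic offsets. The phonon Fock states $\ket m$ then have distinct energies $E_m$. The offsets are large compared with the laser induced rates and small compared with $\eta^2\Gamma$. Formally, we take $\Omega\to0$ and then let the offsets vanish.

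To first order in $\Omega$, the state $\ket m$ acquires the excited admixture $(E_m-H_1)^{-1}V\ket m$. Here $H_1$ is $H_\mathrm{cond}$ without the laser, restricted to one electronic excitation. The last term of Eq.~(\ref{master}) returns this admixture to the electronic ground state, while coherences between different $\ket m$ oscillate and average out. This standard elimination \cite{WI,Reiter} gives a rate equation for the populations, with
\begin{equation}\label{W}
W(m\to m')=\Gamma\int d\mu\,\big|\bra{m'}L_\mathbf{u}(E_m-H_1)^{-1}V\ket m\big|^2 .
\end{equation}
We keep the states $\ket m$ with at most $K$ phonons in total, and drop transitions that leave this set. The integer $K\ge2$ is arbitrary but fixed, and it affects none of the numerical coefficients in Eq.~(\ref{summary}).

\subsection{The resolved sideband limit}

We now let $\Gamma/\nu\to0$ at fixed geometry, $\eta$ and $\delta/\Gamma$, where $\delta=\Delta-\nu$. With $\langle m\rangle_\mathrm{ss}$ the steady state phonon number per atom, summed over directions, we define
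\begin{equation}\label{Q}
Q=\lim_{\Gamma/\nu\to0}\frac{\langle m\rangle_\mathrm{ss}}{m_0},\qquad m_0=\frac{15\,\Gamma^2}{16\,\nu^2}.
\end{equation}
Section \ref{single} confirms that $m_0$ is the non-interacting value. Our bounds hold for every limit point, both here and when we later take $N\to\infty$. The limit $\eta\to0$ is taken last. Whenever $Q$ is finite the whole lattice is almost always in its ground state, so $K$ limits only the size of rare excursions from it.

Let $\hat n$ be the total phonon number and $P_s$ the projector onto $\hat n=s$. If $\ket m$ has $s$ phonons, then
\begin{equation}
E_m-H_1=\nu(s-1-\hat n)+\frac\ii2(\mathcal C+2\ii\delta).
\end{equation}
The operator $\mathcal C$ is bounded, and $\re\mathcal C$ is positive definite by Eq.~(\ref{C}). The term in $\nu$ is large except on the block $\hat n=s-1$. Block inversion therefore gives, to leading order,
\begin{equation}\label{resolvent}
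(E_m-H_1)^{-1}\simeq
\begin{cases}
-[\nu(1+\hat n)]^{-1}, & s=0,\\
-2\ii\,\ee^{\eta^2}A_{s-1}^{-1}P_{s-1}, & s\ge1,
\end{cases}
\qquad A_s\equiv\ee^{\eta^2}P_s(\mathcal C+2\ii\delta)P_s .
\end{equation}

The $N\times N$ matrix $A\equiv A_0$ involves the average of $C$ over an isotropic Gaussian. For $r>r_c$, $C$ solves the Helmholtz equation. Its mean over a sphere of radius $R$ that encloses no part of the cutoff region is hence its central value times $\sin(k_0R)/k_0R$, and the Gaussian average of this factor is $\ee^{-\eta^2}$. Therefore
\begin{equation}\label{A}
A=\mathsf C+\gamma+2\ii\,\ee^{\eta^2}\delta,\qquad \gamma=(\ee^{\eta^2}-1)\Gamma ,
\end{equation}
where $\mathsf C_{ij}=C(\mathbf X_i-\mathbf X_j)$ and $\mathsf C_{jj}=\Gamma$ describe pinned atoms. The term $\gamma\simeq\eta^2\Gamma$ is the width found in Refs.~\cite{Guimond,Rusconi}.

The real part of Eq.~(\ref{A}) is exact. The larger spheres change $\im A_{ij}$ by an amount exponentially small in $(k_0|\mathbf X_i-\mathbf X_j|/\eta)^2$. This correction is smaller in norm than any power of $\eta$, uniformly in $N$. Since $\|A^{-1}\|\le1/\gamma$, it affects none of our estimates.

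\section{Fourier modes of the zigzag lattice}\label{fourier}

In this section we diagonalize $A$ for a lattice whose sites are displaced alternately by $\pm h$ along the dipole axis. We write $\xi=k_0a<\pi$ and $\epsilon=k_0h$.

\subsection{Mode averages}

We realize periodic boundary conditions physically, by closing the lattice into a circle. For even $N$,
\begin{equation}\label{crown}
\mathbf X_j=\Big(\frac{Na}{2\pi}\cos\frac{2\pi j}{N},\ \frac{Na}{2\pi}\sin\frac{2\pi j}{N},\ (-1)^jh\Big).
\end{equation}
Sites $n$ steps apart, with $|n|\le N/2$, are at least $2|n|a/\pi$ apart in space, and their coupling depends only on $|n|$. Hence $\mathsf C$ and $A$ are diagonal in the modes $\ee^{\ii j\theta}$.

As $N\to\infty$ the couplings tend to those of an infinite zigzag in the $x$--$z$ plane. These are $C_0=\Gamma$, $C_n=C(na,0,0)$ for other even $n$, and $C_n=C(na,0,2h)$ for odd $n$. We define
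\begin{equation}
c(\theta)=\sum_nC_n\ee^{-\ii n\theta},\qquad A(\theta)=c(\theta)+\gamma+2\ii\,\ee^{\eta^2}\delta .
\end{equation}
The average over modes of any bounded Lipschitz function of the eigenvalues tends to the corresponding average $\langle\cdots\rangle_\theta=\int_{-\pi}^{\pi}\cdots\,d\theta/2\pi$. To see this, cut the Fourier sums at $|n|=n_0$. The couplings are $O(1/|n|)$, so by Parseval's identity the error is $O(n_0^{-1/2})$ for all $N$. The truncated averages converge as Riemann sums.

\subsection{The band edge of the straight lattice}

Let $c_0(\theta)$ be the dispersion at $h=0$. The second part of Eq.~(\ref{C}) gives the known decay rate \cite{AG}
\begin{equation}\label{bright}
\re c_0(\theta)=\frac{3\pi\Gamma}{4\xi}\Big(1+\frac{\theta^2}{\xi^2}\Big)\qquad\text{for }|\theta|<\xi .
\end{equation}
We call this range the bright zone. The rate vanishes in the dark zone, $\theta=\pi+\varphi$ with $|\varphi|<\pi-\xi$.

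For the imaginary part we introduce $\Phi(\xi)=\sum_{n\ge1}(-1)^n\cos(n\xi)/n^3$, which satisfies $\Phi''(\xi)=\ln[2\cos(\xi/2)]$. Summing Eq.~(\ref{C}) gives, throughout the dark zone,
\begin{align}
\im c_0(\pi+\varphi)&=\frac{3\Gamma}{2\xi^3}\sum_\pm\big[\xi^2\Phi''(\xi\pm\varphi)-\xi\Phi'(\xi\pm\varphi)+\Phi(\xi\pm\varphi)\big]
=\im c_0(\pi)-\Gamma\sum_{l=2,4,\ldots}\beta_l\,\varphi^l,\label{edge}\\
\beta_l&=-\frac{3}{l!\,\xi^3}\big(\xi^2\partial_\xi^2-\xi\partial_\xi+1\big)\Phi^{(l)}(\xi).
\end{align}
The differential operator multiplies $\xi^{2n}$ by $(2n-1)^2$. By the product formula for the cosine, every even Taylor coefficient of $\Phi''$ after the constant $\ln2$ is negative. It follows that $\beta_l>0$ for all $l\ge4$, and that $\xi^3\beta_2$ increases strictly with $\xi$. Explicitly,
\begin{align}
\beta_2&=\frac{3}{2\xi^3}\Big[\frac{\xi^2}{4}\sec^2\frac\xi2-\frac\xi2\tan\frac\xi2-\ln\Big(2\cos\frac\xi2\Big)\Big],\\
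\beta_4&=\frac{\sec^2(\xi/2)}{64\,\xi^3}\Big[\xi^2\Big(1+3\tan^2\frac\xi2\Big)-2\xi\tan\frac\xi2+2\Big].
\end{align}
The only zero of $\beta_2$ is $\xi_*=1.5168$, which is the spacing $a=0.2414\lambda$ of Refs.~\cite{Kornovan,ZM}. There $\beta_4=0.06476$.

We denote the order of the band edge by $q$, so that $q=4$ at $\xi=\xi_*$ and $q=2$ for $\xi_*<\xi<\pi$. In both cases
\begin{equation}\label{convex}
\im c_0(\pi)-\im c_0(\pi+\varphi)\ge\beta_q\Gamma\varphi^q
\end{equation}
in the whole dark zone, and the left side is convex in $\varphi$.

\subsection{The effect of the zigzag}

The coupling $C(na,0,z)$ is a smooth function of $z^2$. Its first and second derivatives with respect to $z^2$ are $O(n^{-2})$, and so are summable over $n$. Hence, uniformly in $\theta$,
\begin{equation}\label{pert}
c(\theta)=c_0(\theta)+\epsilon^2c_2(\theta)+O(\epsilon^4\Gamma),
\end{equation}
where $c_2$ is continuous. The real part follows from
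\begin{equation}
\re C_n=\Gamma\int d\mu\,\ee^{\ii n\xi u_x}\big[\cos^2(\epsilon u_z)+(-1)^n\sin^2(\epsilon u_z)\big].
\end{equation}
Only the second term contributes in the dark zone, where the Fourier sum selects $u_x=\varphi/\xi$. Integrating over the azimuth about the $x$ axis gives, for $|\varphi|<\min(\xi,\pi-\xi)$,
\begin{equation}\label{leak}
\re c(\pi+\varphi)=\frac{3\pi\Gamma\epsilon^2}{16\,\xi}\Big(1-\frac{\varphi^2}{\xi^2}\Big)\Big(1+\frac{3\varphi^2}{\xi^2}\Big)+O(\epsilon^4\Gamma).
\end{equation}
The zigzag thus lets the band edge modes radiate at an adjustable rate, without any recoil.

\section{Steady state}\label{steady}

In this section the geometry is arbitrary. We evaluate Eq.~(\ref{W}) for initial states with no phonon and with one phonon, and use these rates to bound $Q$.

\subsection{Heating and cooling rates}

We measure rates in units of $R_0=\eta^2\Omega^2/3\Gamma$. For the ground state, the resolvent (\ref{resolvent}) does not move the excitation, so different atoms are heated independently. Writing $(1+\hat n)^{-1}=\int_0^1t^{\hat n}dt$, we find for each atom
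\begin{equation}
\ee^{-\ii\eta\mathbf u\cdot(\mathbf B+\mathbf B^\dagger)}\frac1{1+\hat n}\,\ee^{\ii\eta\bk\cdot(\mathbf B+\mathbf B^\dagger)}\ket0
=\ee^{-\eta^2}\int_0^1dt\;\ee^{t\eta^2\bk\cdot\mathbf u}\,\ee^{\ii\eta(t\bk-\mathbf u)\cdot\mathbf B^\dagger}\ket0 .
\end{equation}
The total rate from the ground state into the one-phonon states is therefore
\begin{equation}\label{heat}
W(0\to1)=NR_0\,m_0\,f(\eta),\qquad
f(\eta)=\frac45\,\ee^{-2\eta^2}\int d\mu\,\Big|\int_0^1dt\,(t\bk-\mathbf u)\,\ee^{t\eta^2\bk\cdot\mathbf u}\Big|^2 .
\end{equation}
Since $\int d\mu\,|\bk/2-\mathbf u|^2=5/4$, we have $f=1+O(\eta^2)$. The rate into states with more phonons is smaller by a factor $O(\eta^2)$.

Next take one phonon on atom $j$, in any direction, and let $\ket j$ denote the electronic excitation of that atom. By Eq.~(\ref{resolvent}), the excited admixture is $\eta\Omega\,\ee^{\eta^2/2}\psi_j/\sqrt3$ up to a phase, where
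\begin{equation}
\psi_j=A^{-1}\ket j .
\end{equation}
Emission without recoil has amplitude $\ee^{-\eta^2/2}$ on every atom, and these amplitudes interfere. Emission that creates $s\ge1$ phonons marks the emitting atom, so the probabilities $\ee^{-\eta^2}\eta^{2s}/s!$ add. This gives
\begin{align}
W(1_j\to0)&=R_0F_j, & F_j&=\Gamma\,\psi_j^\dagger(\re\mathsf C)\psi_j,\label{F}\\
W(1_j\to s\text{ phonons})&=R_0T_j\,\frac{\eta^{2s-2}}{s!}, & T_j&=\eta^2\Gamma^2\|\psi_j\|^2 .\label{T}
\end{align}
Both hold to all orders in $\eta$. Only the first is cooling. The term $s=1$ returns the phonon to the lattice, possibly on another atom. The terms $s\ge2$ are heating, with total rate at most $R_0\sigma T_j$, where $\sigma=(\ee^{\eta^2}-1-\eta^2)/\eta^2\simeq\eta^2/2$.

The rates obey a sum rule. From $\re A=\re\mathsf C+\gamma$ and $A\psi_j=\ket j$,
\begin{equation}\label{sumrule}
F_j+(1+\sigma)T_j=\Gamma\,\re\big(\psi_j^\dagger A\psi_j\big)=\Gamma\,\re(A^{-1})_{jj}\le\Gamma\|\psi_j\|=\frac{\sqrt{T_j}}{\eta}.
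\end{equation}
Subtracting $T_j$ and maximizing over it, we obtain
\begin{equation}\label{cap}
F_j+\sigma T_j\le\frac{\sqrt{T_j}}{\eta}-T_j\le\frac1{4\eta^2}.
\end{equation}

\subsection{Steady state phonon number}

Let $p_s$ be the steady state probability of having $s$ phonons. The flow into the set of one-phonon states is at least $p_0W(0\to1)$. The flow out of this set is at most $p_1R_0\max_j(F_j+\sigma T_j)$. The two flows are equal. Moreover $N\langle m\rangle_\mathrm{ss}\ge p_1$, and $p_0\to1$ whenever $Q$ is finite. Hence
\begin{equation}\label{lower}
Q\ \ge\ \frac{f(\eta)}{\max_j(F_j+\sigma T_j)}\ \ge\ 4\eta^2f(\eta).
\end{equation}
This is the recoil limit in Eq.~(\ref{summary}). It holds for all $N$, $K$, $\eta$ and $\delta$, and for every arrangement of the traps in three dimensions. For any other laser direction the rates (\ref{F}) and (\ref{T}) are multiplied by $3\kappa_\alpha^2\le3$, so the leading coefficient $4$ is at worst replaced by $4/3$.

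For an upper bound we must also know that states with several phonons are cooled efficiently. Define
\begin{equation}
F=\min_jF_j,\qquad w_{ij}=\frac1{1+k_0|\mathbf X_i-\mathbf X_j|},\qquad \tau=\Gamma\max_{i,j}\sum_lw_{il}\,|(A^{-1})_{lj}| ,
\end{equation}
and suppose that $\sum_jw_{ij}^2\le b$ for all $i$. The Appendix shows that there is a constant $\tau_0>0$ with the following property. If $\eta$ is small enough and
\begin{equation}\label{cond}
\max_jT_j\le F,\qquad \eta\tau\le\tau_0\sqrt F ,
\end{equation}
then
\begin{equation}\label{upper}
Q\le\frac{1+O(\eta^2)}{F}.
\end{equation}
All constants depend only on $K$, $b$ and the short distance cutoff. In particular, they do not depend on $N$.

When all sites are equivalent and the conditions (\ref{cond}) hold, the two bounds meet:
\begin{equation}\label{both}
Q=\frac{1+O(\eta^2)}{F}.
\end{equation}

\section{Examples and choice of parameters}\label{examples}

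In this section we evaluate $F$ for particular lattices and verify the conditions (\ref{cond}).

\subsection{Non-interacting atoms}\label{single}

For a single atom $A=\ee^{\eta^2}(\Gamma+2\ii\delta)$. At $\delta=0$ this gives $F=\ee^{-2\eta^2}$ and $Q=1+O(\eta^2)$. This agrees with the standard result \cite{Stenholm},
\begin{equation}
\langle m\rangle_\mathrm{ss}=\frac{\Gamma^2}{16\nu^2}\sum_\alpha\Big(1+\frac{4}{\kappa_\alpha^2}\int d\mu\,u_\alpha^2\Big),
\end{equation}
which equals $m_0$ for our laser direction. Optimizing the direction would only lower the sum from $15$ to $14.7$. Placing the atom at the node of a standing wave would lower it to $3$, which is again a fixed factor.

\subsection{Zigzag lattice: results}\label{zigzag}

For the lattice (\ref{crown}) all sites are equivalent. As $N\to\infty$,
\begin{equation}\label{averages}
F=\Gamma\Big\langle\frac{\re c}{|A|^2}\Big\rangle_\theta,\qquad
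T=\eta^2\Gamma^2\Big\langle\frac1{|A|^2}\Big\rangle_\theta,\qquad
\Gamma|(A^{-1})_{lj}|\le g\equiv\Gamma\Big\langle\frac1{|A|}\Big\rangle_\theta .
\end{equation}
Take $\xi_*\le\xi<\pi$. We specify the amplitude $h$ and the detuning $\delta$ through two numbers, $\zeta\ge0$ and $|\chi|<\pi/2$, by
\begin{equation}\label{choice}
\epsilon^2=\frac{16\,\xi}{3\pi}\,\zeta\eta^2,\qquad \im A(\pi)=(1+\zeta)\,\eta^2\Gamma\tan\chi .
\end{equation}
By Eq.~(\ref{leak}), $\zeta$ is the ratio of the recoil-free width at the band edge to the recoil width $\gamma$, to leading order.

We now substitute $\varphi=[(1+\zeta)\eta^2/\beta_q]^{1/q}\,t$. At fixed $t$, Eqs.~(\ref{edge}), (\ref{pert}) and (\ref{leak}) give
\begin{equation}
A(\pi+\varphi)=(1+\zeta)\,\eta^2\Gamma\,\big[1+\ii(\tan\chi-t^q)+o(1)\big]\qquad(\eta\to0).
\end{equation}
In the whole dark zone, Eqs.~(\ref{convex}) and (\ref{pert}) give $\re c=O(\eta^2\Gamma)$ and
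\begin{equation}
|A|\ge\Gamma\max\big\{\eta^2,\ \beta_q\varphi^q-O(\eta^2)\big\}.
\end{equation}
Dominated convergence therefore applies to the dark zone part of all three averages. The bright zone contributes only $O(1)$, by Eq.~(\ref{bright}). We obtain
\begin{equation}\label{asym}
T\simeq\frac{(1+\zeta)^{1/q-2}}{\beta_q^{1/q}}\,I(\chi)\,\eta^{2/q-2},\qquad \frac FT\to\zeta,\qquad g=O(\eta^{2/q-2}),
\end{equation}
where
\begin{equation}
I(\chi)=\re\int_{-\infty}^\infty\frac{dt}{2\pi}\,\frac1{1-\ii\tan\chi+\ii t^q}
=\frac{(\cos\chi)^{1-1/q}}{q\sin(\pi/q)}\,\cos\Big[\Big(1-\frac1q\Big)\chi-\frac\pi{2q}\Big].
\end{equation}
The leading coefficient of $F$ is largest at
\begin{equation}\label{opt}
\zeta=\frac q{q-1},\qquad \chi=\frac\pi{4q-2}.
\end{equation}

We next check the conditions (\ref{cond}) at these values. The first holds for small $\eta$ because $\zeta>1$. For the second, note that $w_{ij}=O\big(1/(1+|n|)\big)$ for sites $n$ steps apart. Both $\sum_jw_{ij}^2$ and $\sum_jw_{ij}^{4/3}$ are thus bounded independently of $N$. H\"older's inequality and $\|\psi\|_4^2\le\|\psi\|_\infty\|\psi\|_2$ then give $\tau^2=O(g\sqrt T/\eta)$, so that
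\begin{equation}
\frac{\eta^2\tau^2}{F}=O(\eta^{1/q})\to0 .
\end{equation}
Hence Eq.~(\ref{both}) applies for every sufficiently small $\eta$, once $N$ is large enough.

At $a=0.2414\lambda$ we have $q=4$. Equations (\ref{choice}) and (\ref{opt}) give $h=1.85\,\eta/k_0$, and
\begin{equation}\label{main}
Q\simeq\frac{3}{\sqrt2}\Big[\frac{7}{3\cos(\pi/14)}\Big]^{7/4}\beta_4^{1/4}\,\eta^{3/2}=4.93\,\eta^{3/2}.
\end{equation}
This is our main result. The required displacement is $1.85$ times the zero-point spread $\eta/k_0$. For orientation, the right side equals $0.16$ at $\eta=0.1$ and $0.026$ at $\eta=0.03$, although these figures omit the subleading terms.

An unbounded gain does not require this special spacing. For any $0.2414\lambda<a<\lambda/2$ we have $q=2$, and
\begin{equation}
Q\simeq2^{3/2}\,3^{3/4}\sqrt{\beta_2}\;\eta=6.45\sqrt{\beta_2}\;\eta .
\end{equation}

\subsection{Zigzag lattice: analysis}

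Two effects combine in Eq.~(\ref{main}). First, the flat band edge places a fraction $\sim\eta^{1/2}$ of all modes within one linewidth $\sim\eta^2\Gamma$ of resonance. A phonon localized on one atom couples to all of them, so it is absorbed $\sim\eta^{-3/2}$ times faster than usual. Second, the zigzag lets a fraction $\zeta/(1+\zeta)=4/7$ of these excitations decay without recoil. A larger $h$ would raise this fraction but broaden the resonance, as in the critical coupling of a resonator.

The second effect is essential. Set $h=0$, and take any $a<\lambda/2$ and any $\delta$. Only the bright zone now contributes to $F$, and Eq.~(\ref{bright}) gives
\begin{equation}
F\le\int_{-\xi}^{\xi}\frac{d\theta}{2\pi}\,\frac{\Gamma}{\re c_0(\theta)}=\frac{\xi^2}{3\pi}.
\end{equation}
The other term in Eq.~(\ref{lower}) is $\sigma T=O\big(\langle\gamma^2/|A|^2\rangle_\theta\big)$. This average is at most $O(\eta^2)$ plus the fraction of modes that are dark and have $|\im A|<\eta\Gamma$. Since $\im c_0$ is strictly monotonic in $|\varphi|$ on each of finitely many pieces of the dark zone, that fraction tends to zero uniformly in $\delta$. For $N\to\infty$ we conclude that
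\begin{equation}\label{straight}
Q\ge\frac{3\pi}{\xi^2}-o(1)\qquad(h=0,\ \eta\to0).
\end{equation}
At $\xi=\xi_*$ the bound exceeds $4.09$.

The straight lattice still absorbs strongly, since Eq.~(\ref{asym}) with $\zeta=0$ gives $T\sim\eta^{-3/2}$. In Ref.~\cite{RB}, the sideband term of the cooling rate for transverse motion is the absorption rate evaluated with broadened linewidths. It corresponds to the full sum (\ref{sumrule}), rather than to $F_j$. The two agree when $T_j\ll F_j$, that is, when the modes in use are much wider than $\eta^2\Gamma$. At the band edge of a long straight lattice their ratio diverges as $\eta\to0$.

\subsection{Approaching the recoil limit}

We now show that the power of $\eta$ in Eq.~(\ref{lower}) cannot be improved. Take a flat ring, given by Eq.~(\ref{crown}) with $h=0$, $a=\lambda/4$ and an even number $M$ of atoms. The Jacobi-Anger expansion gives the recoil-free width of its alternating mode as
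\begin{equation}
M\Gamma\sum_{l\equiv M/2\ (\mathrm{mod}\ M)}\int d\mu\;J_l^2\Big(\frac M4\sqrt{1-u_z^2}\Big)\le4M\Big(\frac\ee4\Big)^M\Gamma ,
\end{equation}
where we used $|J_l(x)|\le(\ee x/2|l|)^{|l|}$. Choose the smallest even $M$ for which the right side is at most $\eta^2\Gamma$. Then $M=O(\ln(1/\eta))$.

Fix a constant $\Lambda\ge2$, let $\eta$ be small, and enlarge the ring. The smallest eigenvalue of $\re\mathsf C$ varies continuously and tends to $\Gamma$. It therefore equals $\Lambda\eta^2\Gamma$ at some $a\ge\lambda/4$. We tune $\delta$ to resonance with the corresponding mode. Keeping only this mode in $F$, and using $\gamma\le\Lambda\eta^2\Gamma$, we find
\begin{equation}
F\ge\frac1{4\Lambda M\eta^2}.
\end{equation}
From $\re\mathsf C\ge\Lambda\eta^2\Gamma$ we have $T\le F/\Lambda$. The Cauchy-Schwarz inequality then gives $\eta\tau\le\sqrt{bT}\le\sqrt{bF/\Lambda}$, with $b$ independent of $M$. For a large enough fixed $\Lambda$, both conditions (\ref{cond}) hold strictly, and
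\begin{equation}\label{ring}
Q=O\big(\eta^2\ln(1/\eta)\big).
\end{equation}
By continuity the same holds for a row of any number of such rings, placed far enough apart. All distances between traps remain at least $\lambda/2\pi$.

\subsection{Finite sideband resolution}

So far we have taken $\Gamma/\nu\to0$ before $N\to\infty$. We finally show that the zigzag also gives an unbounded gain in the opposite order, which is that of Ref.~\cite{PB}: an infinite lattice, any fixed $\nu/\Gamma$, and lowest order in $\eta$ at fixed $h$.

As in that work we cool one direction only. We take both the laser and the motion along $y$, normal to the plane of the zigzag. The first derivatives of the couplings along $y$ vanish, and the laser drives the mode $\theta=0$. With unequal trap frequencies each phonon is localized, and so contains all wavevectors equally. Its cooling and heating rates are then the wavevector averages of those derived in Ref.~\cite{PB},
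\begin{equation}
R_\mathrm{c},\,R_\mathrm{h}=\eta^2\Omega^2\left[\Big\langle\re\frac1{c(\theta)+2\ii(\Delta\mp\nu)}\Big\rangle_\theta+\frac{2\Gamma}{5\,|c(0)+2\ii\Delta|^2}\right],
\end{equation}
with the upper sign for cooling.

Let $\lambda/4<a<\lambda/2$, and choose $2(\Delta-\nu)=-\im c(\pi)$. By Eq.~(\ref{leak}), $\re c$ lies between two positive multiples of $\epsilon^2\Gamma$ in the whole dark zone. The cooling denominator is $O(\epsilon^2\Gamma)$ for $|\varphi|<\epsilon$, so $R_\mathrm{c}$ is at least of order $\eta^2\Omega^2/\epsilon\Gamma$.

In $R_\mathrm{h}$, the bright zone and the last term stay bounded as $\epsilon\to0$. In the dark zone, the left side of Eq.~(\ref{convex}) is convex and grows from $0$ to $\infty$ with $|\varphi|$. It equals $4\nu$ at a single $\varphi_1>0$. The imaginary part of the heating denominator thus has modulus at least $4\nu\big||\varphi|-\varphi_1\big|/\varphi_1-O(\epsilon^2\Gamma)$. The integrand is hence at most a constant times $\epsilon^2/[\epsilon^4+(|\varphi|-\varphi_1)^2]$, whose integral is bounded. The phonon number along $y$ is therefore
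\begin{equation}
\frac{R_\mathrm{h}}{R_\mathrm{c}-R_\mathrm{h}}=O(k_0h).
\end{equation}
Within this approximation it tends to zero with $h$, even if the sidebands of a single atom are not resolved. The approximation needs $k_0h\gg\eta$, and Section \ref{zigzag} shows how recoil ends the improvement at $k_0h\sim\eta$ when $\nu\gg\Gamma$.

\section{Conclusions}\label{conc}

We have shown that the dipole interaction can lower the phonon number of a long one-dimensional lattice by an arbitrarily large factor. A zigzag of the size of the zero-point motion is enough, and gives $4.93\,\eta^{3/2}$ times the non-interacting value at the quartic band edge. Perfectly dark modes do not cool, since they can decay only by creating phonons. The same fact limits every geometry to $Q\ge4\eta^2$ at leading order, and arrays of rings attain this power of $\eta$ up to a logarithm.

These laws assume unequal trap frequencies and a drive weak enough to resolve their differences, which makes the cooling slow. They also assume that $\nu$ is large compared with all dipole shifts. We have not treated the ends of an open chain, or the limit $N\to\infty$ with $\eta$ and $\Gamma/\nu$ both finite. Whether the logarithm in Eq.~(\ref{ring}) can be removed at a fixed minimum spacing remains open.

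\appendix*
\section{States with several phonons}

In this Appendix we derive Eq.~(\ref{upper}) from the conditions (\ref{cond}). We set $\Gamma=1$. The symbols $\lesssim$, $\gtrsim$ and $O(\cdot)$ hide constants that depend only on $K$, $b$ and the cutoff. We call an atom occupied if it carries a phonon.

Let $\ket m$ have $s$ phonons, with $2\le s\le K$. On states with one electronic excitation and $s-1$ phonons, define $L^{(d)}=\ee^{\eta^2/2}P_{s-1+d}L_\mathbf{u}$. Norms of its output include the integral over $d\mu$. Then
\begin{equation}\label{channels}
\sum_d\|L^{(d)}\psi\|^2=\psi^\dagger(\re A_{s-1})\psi .
\end{equation}
By Eqs.~(\ref{W}) and (\ref{resolvent}), the total rate from $\ket m$ into states with $s-1+d$ phonons is $R_0\|L^{(d)}\Psi\|^2$, where
\begin{equation}
\Psi=A_{s-1}^{-1}\sum_j\ket j\otimes v_j,\qquad
v_j=\ee^{\ii k_0\bk\cdot\mathbf X_j}\sum_\alpha B_{j\alpha}\ket m+O(\eta^2).
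\end{equation}
The vector $v_j$ vanishes unless atom $j$ is occupied in $\ket m$, and it involves a bounded number of Fock states. Different $v_j$ are orthogonal, since the phonon has been removed from different atoms. Also $\sum_j\|v_j\|^2=s+O(\eta^2)$.

\subsection{Decays that create phonons}

If $d\ge1$, the emitting atom is occupied in the final state. Each final Fock state with at most $K$ phonons is thus reached from a bounded number of basis states, and each basis state reaches a bounded number of final states. For these $d$, bounds on matrix elements therefore give bounds on operator norms. In particular,
\begin{equation}\label{up}
\|L^{(d)}\|\lesssim\eta^2\qquad\text{for }d\ge2,\ s-1+d\le K .
\end{equation}
Likewise, up to an operator of norm $O(\eta^3)$, the component of $L^{(1)}\psi$ on the Fock state $\ket{m'}$ is
\begin{equation}\label{one}
-\ii\eta\sum_{j,\alpha}\sqrt{m'_{j\alpha}}\;\psi(j,m'-1_{j\alpha})\;u_\alpha\ee^{-\ii k_0\mathbf u\cdot\mathbf X_j},
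\end{equation}
where at most $K$ atoms $j$ contribute.

The functions $u_\alpha\ee^{-\ii k_0\mathbf u\cdot\mathbf X_j}$ are linearly independent on the sphere. Indeed, they are the far fields of the outgoing waves $\partial_\alpha(\ee^{\ii k_0|\mathbf r-\mathbf X_j|}/|\mathbf r-\mathbf X_j|)$, up to a constant. By Rellich's lemma \cite{CK}, an outgoing solution of the Helmholtz equation with zero far field vanishes outside a large ball. By analyticity it then vanishes everywhere away from the $\mathbf X_j$, so the coefficient of each singularity is zero.

The Gram matrix of these functions has a positive lower bound that is uniform over all sets of at most $K$ sites spaced by at least $2r_c$. Otherwise there would be a sequence of such sets whose smallest eigenvalue tends to zero. Along a subsequence, each difference $\mathbf X_i-\mathbf X_j$ either converges or tends to infinity. Entries of the second kind tend to zero. The limit is thus block diagonal with positive definite blocks, which is a contradiction.

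Squaring Eq.~(\ref{one}), integrating and summing over $m'$ now gives $\|L^{(1)}\psi\|\gtrsim\eta\|\psi\|$ for small $\eta$. By Eq.~(\ref{channels}),
\begin{equation}\label{gap}
\re A_{s-1}\gtrsim\eta^2 .
\end{equation}

\subsection{Scattering by the remaining phonons}

Write $A_{s-1}=A\otimes1+U$, with $U=\sum_{i\ne l}\ket i\bra l\otimes U_{il}$. For a Fock state $\ket{m'}$ with $s-1$ phonons, $U_{il}\ket{m'}$ vanishes unless $i$ or $l$ is occupied.

To estimate it, expand $C(\mathbf x_i-\mathbf x_l)$ in the relative displacement $\mathbf y$ from the trap centers. The constant term cancels against that in $A$. The linear term changes the phonon number, and is projected out. The second derivatives of $C$ at $\mathbf r$ are $O\big(k_0^2/(1+k_0r)\big)$, so the remainder is at most a constant times $w_{il}\,k_0^2y^2(1+k_0y)$. Hence
\begin{equation}
\big\|U_{il}\ket{m'}\big\|\lesssim\eta^2w_{il}.
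\end{equation}

Now let $\Psi_0=\sum_j\psi_j\otimes v_j$, and apply $U$ to each of its boundedly many Fock components. The terms with $l$ occupied have norm $\lesssim\eta^2\sqrt b\,\max_l|\psi_j(l)|$. The remaining terms have $i$ occupied, and norm $\lesssim\eta^2\max_i\sum_lw_{il}|\psi_j(l)|$. Since $w_{ll}=1$, both are $\lesssim\eta^2\tau$.

The difference $\Psi'=\Psi-\Psi_0$ solves $A_{s-1}\Psi'=-U\Psi_0$. With Eq.~(\ref{gap}) this gives
\begin{equation}
\eta^2\|\Psi'\|^2\lesssim\Psi'^\dagger(\re A_{s-1})\Psi'\le\|\Psi'\|\,\|U\Psi_0\|\lesssim\eta^2\tau\|\Psi'\| .
\end{equation}
Using Eq.~(\ref{channels}) once more, we conclude that
\begin{equation}\label{error}
\|\Psi'\|\lesssim\tau,\qquad\|L^{(0)}\Psi'\|\lesssim\eta\tau .
\end{equation}

\subsection{Balance of the rates}

The operator $L^{(0)}$ equals $\sum_l\ee^{-\ii k_0\mathbf u\cdot\mathbf X_l}\bra l$, apart from corrections $O(\eta^2)$ on occupied atoms. Together with Eq.~(\ref{error}), this gives
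\begin{equation}
\|L^{(0)}\Psi\|\ge\Big(\sum_jF_j\|v_j\|^2\Big)^{1/2}-O(\eta\tau)\ge\sqrt F .
\end{equation}
The last step uses $s\ge2$ and Eq.~(\ref{cond}), with $\eta$ and $\tau_0$ small enough. Every state with $s\ge2$ therefore loses a phonon at a rate of at least $R_0F$. By Eq.~(\ref{F}), so does every state with $s=1$.

The conditions (\ref{cond}) also give $\|\Psi\|\lesssim\max_j\sqrt{T_j}/\eta+\tau\lesssim\sqrt F/\eta$. By Eq.~(\ref{up}), the rate of gaining phonons is then $\lesssim\eta^2R_0F$. For $s=1$ the same bound follows from $\sigma T_j\lesssim\eta^2F$.

In the steady state, the flows between the states with fewer than $s$ phonons and those with at least $s$ are equal. The downward flow is at least $R_0Fp_s$. Using Eq.~(\ref{heat}) for the flow out of the ground state, we obtain, to leading order in $\Gamma/\nu$,
\begin{equation}
Fp_1\le Nm_0\,[1+O(\eta^2)],\qquad
Fp_s\lesssim\eta^2\Big(Nm_0+F\sum_{s'=1}^{s-1}p_{s'}\Big)\quad(2\le s\le K).
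\end{equation}
By induction, $p_s\lesssim\eta^2Nm_0/F$ for all $s\ge2$. Substituting into $\langle m\rangle_\mathrm{ss}=\sum_ss\,p_s/N$ proves Eq.~(\ref{upper}).

\end{document}
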